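\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\nrd}{\mathrm{nrd}}

\title{The cubic moment and sums of three almost-prime squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every large $n\equiv 3\pmod{24}$ not divisible by $5$ is a sum of the squares of three integers with at most $35$ prime factors in total and at most $16$ each. The previous records were $67$ and $27$. The proof rests on a variance bound of Weyl strength for the reductions modulo $d$ of the lattice points on a sphere, which is uniform in $d$.
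\end{abstract}

\maketitle

\section{Introduction}

Legendre and Gauss showed that the equation
\begin{equation}\label{eq:three}
 x_1^2+x_2^2+x_3^2=n
\end{equation}
has a solution with $\gcd(x_1,x_2,x_3)=1$ exactly when $n\not\equiv 0,4,7\pmod 8$. For such $n$ let $\cR\subset\Z^3$ be the set of these primitive solutions. Gauss expressed its size as a class number, so Siegel's theorem gives
\begin{equation}\label{eq:size}
 |\cR|=n^{1/2+o(1)}.
\end{equation}
With so many solutions available, one expects that the $x_i$ can be chosen prime whenever $n$ is large and
\begin{equation}\label{eq:admissible}
 n\equiv 3\pmod{24},\qquad 5\nmid n.
\end{equation}
This conjecture is open, and we do not prove it here.

How close can one come to it? Write $\Omega(m)$ for the number of prime factors of $m$, counted with multiplicity. In 2005 Blomer and Br\"udern \cite{BB} combined a sieve with estimates for ternary theta series and solved \eqref{eq:three} with $\Omega(x_i)\le 521$, for all large $n$ satisfying \eqref{eq:admissible}. After improvements by L\"u \cite{Lu}, Blomer \cite{Bl} and Cai \cite{Cai}, Waibel \cite{Wai} obtained $\Omega(x_1x_2x_3)\le 72$. In 2026 She, Sun and Zhou \cite{SSZ} found solutions with
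\[
 \Omega(x_1x_2x_3)\le 67,\qquad\text{and solutions with}\qquad \max_i\Omega(x_i)\le 27.
\]
They also showed that one coordinate can be taken to be a power of $2$ times a number with at most $18$ prime factors. We lower all three numbers.

\begin{theorem}\label{thm:three}
If $n$ is sufficiently large and satisfies \eqref{eq:admissible}, then \eqref{eq:three} has a solution in positive integers with
\[
 \Omega(x_1x_2x_3)\le 35\qquad\text{and}\qquad \max_i\Omega(x_i)\le 16.
\]
\end{theorem}

\begin{theorem}\label{thm:one}
If $n\not\equiv 0,4,7\pmod 8$ is sufficiently large, then \eqref{eq:three} has a solution with $x_3$ odd and $\Omega(x_3)\le 10$.
\end{theorem}

Both theorems are unconditional and, because of \eqref{eq:size}, ineffective. They come from an estimate for the distribution of $\cR$ in residue classes. For an odd prime $p$ let $\cV_p$ be the set of nonzero $u\in\F_p^3$ with $u_1^2+u_2^2+u_3^2=n$. Let $\cV_2$ be the set of $u\in\F_2^3$ whose number of nonzero coordinates is congruent to $n$ modulo $4$. For squarefree $d$ put $\cV_d=\prod_{p\mid d}\cV_p\subset(\Z/d\Z)^3$.

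\begin{theorem}\label{thm:variance}
For all $n\not\equiv 0,4,7\pmod 8$, all squarefree $d$ and all $\ep>0$,
\[
 \sum_{u\in\cV_d}\Bigl(\#\{x\in\cR: x\equiv u \!\!\pmod d\}-\frac{|\cR|}{|\cV_d|}\Bigr)^2\ll_\ep (d,n)\,n^{5/6}(dn)^\ep .
\]
\end{theorem}

The essential feature is that no power of $d$ is lost. This gives the sieve a level of distribution $n^{1/18-\ep}$, and in Section~\ref{sec:sieve} we deduce Theorems~\ref{thm:three} and~\ref{thm:one} from it.

The earlier papers bound Fourier coefficients of weight $3/2$ by the method of Iwaniec and Duke. In Section~\ref{sec:periods} we instead use the adelic description of $\cR$ given by Ellenberg, Michel and Venkatesh \cite{EMV}, together with Waldspurger's formula. These bound the variance by a moment of central $L$-values of weight two newforms whose level essentially divides $d^2$. We estimate that moment by H\"older's inequality and a cubic moment of Conrey--Iwaniec type \cite{CI}. This way of using the cubic moment comes from work of Liu, Masri and Young \cite{LMY} and Young \cite{Yo} on Heegner points, and of Humphries and Radziwi\l\l\ \cite{HR} on small spherical caps. In Section~\ref{sec:cubic} we derive the cubic moment bound for weight two and arbitrary level from Wu's version of Motohashi's formula \cite{Wu} and the local estimates of Andersen and Wu \cite{AW}.

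\section{Almost-prime coordinates}\label{sec:sieve}

Here we prove Theorems~\ref{thm:three} and~\ref{thm:one}, assuming Theorem~\ref{thm:variance}. The two proofs run in parallel. For the first we put $\kappa=3$ and $a(x)=x_1x_2x_3$, and for the second $\kappa=1$ and $a(x)=x_3$.

Let $g(d)$ be the proportion of $u\in\cV_d$ with $a(u)\equiv0\pmod d$. This is a multiplicative function on squarefree integers. For an odd prime $p\nmid n$ we have $|\cV_p|=p^2+(\frac{-n}p)p$, and $p-(\frac{-1}p)$ of these points have $u_3=0$. For an odd prime $p\mid n$ we have $|\cV_p|=p^2-1$, and at most $2(p-1)$ points have $u_3=0$. At most six points have two zero coordinates. Hence
\begin{equation}\label{eq:g}
 g(p)\le \frac{2\kappa}p\quad (p\ \text{odd}),\qquad g(p)=\frac\kappa p+O(p^{-2})\quad(p\nmid n).
\end{equation}
Moreover $g(p)$ is bounded away from $1$. If $\kappa=1$, then $g(2)\le 2/3$. If $\kappa=3$, then \eqref{eq:admissible} gives $g(2)=g(3)=0$, and $g(5)<1$ because every nonzero class modulo $5$ is a sum of three nonzero squares.

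We remove the smallest primes in advance, so that the divisors of $n$ do not affect the constants in the sieve. Put
\[
 \eta=10^{-5},\qquad P_0=\prod_{p\le\eta\log n}p\le n^{2\eta},\qquad D=n^{1/18-3\eta},
\]
and
\[
 \cA=\{x\in\cR:(a(x),P_0)=1\},\qquad X=|\cR|\prod_{p\mid P_0}(1-g(p))=n^{1/2+o(1)}.
\]
In the rest of this section $d$ is squarefree and coprime to $P_0$. Let $\cA_d$ be the set of $x\in\cA$ with $d\mid a(x)$, and write $|\cA_d|=g(d)X+r_d$.

Membership of $\cA_d$ is defined by a subset of $\cV_{dP_0}$ with $O(P_0^3d^{1+\ep})$ elements. Theorem~\ref{thm:variance} and the Cauchy--Schwarz inequality therefore give
\[
 r_d\ll P_0^2\,d^{1/2}(d,n)^{1/2}n^{5/12}(dn)^\ep .
\]
Summing over $d$, we obtain the level of distribution
\begin{equation}\label{eq:level}
 \sum_{d<D}4^{\omega(d)}|r_d|\ll P_0^2D^{3/2}n^{5/12+\ep}\ll n^{1/2-\eta/2+\ep}.
\end{equation}

Let $W(z)=\prod_{\eta\log n<p<z}(1-g(p))$. If $w\ge\eta\log n$, then $\sum_{p\mid n,\ p\ge w}1/p\le 1/(\eta\log w)$. So \eqref{eq:g} and Mertens' theorem give
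\begin{equation}\label{eq:dimension}
 \frac{W(w)}{W(z)}\le\Bigl(\frac{\log z}{\log w}\Bigr)^{\kappa}\Bigl(1+\frac{C}{\log w}\Bigr)\qquad(2\le w<z)
\end{equation}
with an absolute constant $C$.

Under \eqref{eq:dimension} we can apply the Diamond--Halberstam--Richert sieve \cite[Theorem 9.1]{DHG}. Let $S(\cA,z)$ count the $x\in\cA$ for which $a(x)$ has no prime factor below $z$. For $2\le z\le Q$ the sieve gives
\begin{equation}\label{eq:DHR}
 XW(z)\bigl(f(s)-o(1)\bigr)-R\le S(\cA,z)\le XW(z)\bigl(F(s)+o(1)\bigr)+R,\qquad s=\frac{\log Q}{\log z}.
\end{equation}
Here $R=2\sum4^{\omega(d)}|r_d|$, summed over $d<Q$ composed of primes below $z$, and $o(1)$ tends to zero uniformly as $Q\to\infty$. The same holds for $\cA_p$ with $p\ge z$, on replacing $X$ by $g(p)X$ and $r_d$ by $r_{pd}$.

We need the following facts about $F$ and $f$ from \cite[Chapters 6 and 17]{DHG}. If $\kappa=1$, then $F(s)=2e^\gamma/s$ for $0<s\le3$, and $f(4)=\frac12e^\gamma\log3$. If $\kappa=3$, then $F$ is decreasing, $F\ge1$, and with $\beta=6.6408\ldots$ we have
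\begin{equation}\label{eq:fF}
 s^3f(s)=3\int_\beta^s t^2F(t-1)\,dt\quad(s\ge\beta),\qquad F(s)=\frac1{\sigma(s)}\quad(0<s\le\beta).
\end{equation}
The continuous function $\sigma$ is defined by $\sigma(s)=s^3/(48e^{3\gamma})$ for $0<s\le2$ and $(s^{-3}\sigma(s))'=-3s^{-4}\sigma(s-2)$ for $s>2$.

If $\kappa=1$, the upper bound in \eqref{eq:DHR} remains true for $Q<z$. To see this, sift only up to $Q$ and use \eqref{eq:dimension}.

The next lemma applies Richert's logarithmic weights \cite{Ri}.

\begin{lemma}\label{lem:weights}
Fix $1<b<L$ with $f(L)>0$, and suppose that $b\le L-1$ if $\kappa=3$. Put
\[
 J=\frac{\kappa}{f(L)}\int_1^bF(L-s)\Bigl(\frac1s-\frac1b\Bigr)ds .
\]
For large $n$ there is an $x\in\cA$ such that every positive divisor $m$ of $a(x)$ satisfies
\[
 \Omega(m)\le\frac Lb\cdot\frac{\log m}{\log D}+J+o(1).
\]
\end{lemma}

\begin{proof}
Let $z=D^{1/L}$ and $y=z^b$, and let $\mathcal S$ be the set counted by $S(\cA,z)$. Put
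\[
 w(x)=\sum_{\substack{p\mid a(x)\\ z\le p<y}}\Bigl(1-\frac{\log p}{\log y}\Bigr).
\]
Apply \eqref{eq:DHR} to $\cA$ with $Q=D$, and to each $\cA_p$ with $Q=D/p$. The remainders are negligible by \eqref{eq:level}, and only $O(1)$ primes $p\ge z$ divide $n$. By \eqref{eq:g} and Mertens' theorem we obtain
\[
 |\mathcal S|\ge XW(z)\bigl(f(L)-o(1)\bigr),\qquad \sum_{x\in\mathcal S}w(x)\le XW(z)\bigl(f(L)J+o(1)\bigr).
\]

Suppose that $p^2\mid a(x)$ for a prime $p\in[z,y)$. Then either $p^2$ divides a coordinate, or $p$ divides two coordinates. In the second case the third coordinate is prime to $p$ and its square is $n$ modulo $p^2$. In both cases some coordinate lies in one of $O(1)$ classes modulo $p^2$. Once it is fixed, the other two can be chosen in $O(n^\ep)$ ways. The number of such $x$ is therefore $O(n^\ep(n^{1/2}/z+y))=o(|\mathcal S|)$.

It follows that some $x\in\mathcal S$ has $w(x)\le J+o(1)$ and has no such prime $p$. For $m\mid a(x)$, the primes $p\ge y$ make a nonpositive contribution to the sum below, so
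\[
 \Omega(m)-\frac{\log m}{\log y}=\sum_{p^k\parallel m}k\Bigl(1-\frac{\log p}{\log y}\Bigr)\le w(x). \qedhere
\]
\end{proof}

For Theorem~\ref{thm:one} take $L=4$ and $b=15/4$. Then
\[
 J\le\frac4{\log3}\int_1^b\Bigl(\frac1s-\frac14\Bigr)\frac{ds}{4-s}=\frac{\log(15/4)}{\log 3}<1.21 .
\]
Since $|x_3|\le n^{1/2}$, the lemma gives $\Omega(|x_3|)\le 9.61+1.21+o(1)<11$. Also $x_3$ is odd because $2\mid P_0$. This proves Theorem~\ref{thm:one}.

For Theorem~\ref{thm:main} take $L=43/2$ and $b=20$. We split the integral defining $J$ at $b_1=L+1-\beta$, which lies between $15.85$ and $15.86$. By \eqref{eq:fF},
\begin{equation}\label{eq:mean}
 3\int_1^{b_1}F(L-s)(L+1-s)^2\,ds=L^3f(L),\qquad 3\int_1^{b_1}(L+1-s)^2\,ds=L^3-\beta^3 .
\end{equation}
Since $F\ge1$, this shows that $f(L)\ge1-(\beta/L)^3>0.9705$.

The function $F(L-s)$ is increasing in $s$. The function $(1/s-1/20)(L+1-s)^{-2}$ is decreasing on $[1,20)$, since its logarithmic derivative is
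\[
 -\frac{20}{s(20-s)}+\frac2{L+1-s}=-\frac{2(s-15)^2}{s(20-s)(L+1-s)}.
\]
Chebyshev's integral inequality for the measure $(L+1-s)^2ds$, together with \eqref{eq:mean}, now gives
\begin{equation}\label{eq:J1}
 \frac3{f(L)}\int_1^{b_1}F(L-s)\Bigl(\frac1s-\frac1{20}\Bigr)ds\le\frac{3}{0.9705}\Bigl(\log 15.86-\frac{14.86}{20}\Bigr)<\frac{3\times2.021}{0.9705}.
\end{equation}

In the remaining range $t=L-s$ lies in $[3/2,\beta-1]$. Since $\sigma(u)\le u^3/(48e^{3\gamma})$ for all $u>0$, the differential equation for $\sigma$ gives, with $v=1-2/u$,
\[
 48e^{3\gamma}\,\frac{\sigma(t)}{t^3}\ge1-3\int_2^{\beta-1}\frac{(u-2)^3}{u^4}\,du\ge1-3\int_0^{0.65}\frac{v^3\,dv}{1-v}>0.7088 .
\]
As $48e^{3\gamma}<271.2$, we have $F(t)\le383\,t^{-3}$ in this range. Therefore
\begin{equation}\label{eq:J2}
 \int_{b_1}^{20}F(L-s)\Bigl(\frac1s-\frac1{20}\Bigr)ds\le\frac{383}{20\times15.85}\int_{3/2}^{5.641}\frac{t-3/2}{t^3}\,dt<0.218 .
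\end{equation}
Together, \eqref{eq:J1} and \eqref{eq:J2} give $J<3(2.021+0.218)/0.9705<6.93$.

Take $x$ from Lemma~\ref{lem:weights}. Its coordinates are odd, so after changing signs they are positive. Since $x_i\le n^{1/2}$,
\[
 \Omega(x_1x_2x_3)\le 29.05+6.93+o(1)<36,\qquad \Omega(x_i)\le 9.69+6.93+o(1)<17 .
\]
This proves Theorem~\ref{thm:three}\label{thm:main}.

\section{Toric periods and the Waldspurger formula}\label{sec:periods}

We now prove Theorem~\ref{thm:variance}. Let $\cH(N)$ be the set of normalized newforms of weight $2$ and trivial character whose level divides $N$. All $L$-functions have their centre at $\frac12$. We will use the following bound, which is proved in Section~\ref{sec:cubic}.

\begin{proposition}\label{prop:mixed}
Let $d$ be odd and squarefree, let $N_0$ be a fixed power of $2$, and let $\chi$ be the quadratic character of fundamental discriminant $\Delta$. Then
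\[
 \sum_{h\in\cH(N_0d^2)}L(\tfrac12,h)L(\tfrac12,h\times\chi)\ll_{\ep,N_0} d^{2+\ep}|\Delta|^{1/3+\ep}.
\]
\end{proposition}

Identify $\Q^3$ with the pure Hamilton quaternions. Let $G=\mathrm{SO}_3$ be the unit group of the quaternions modulo its centre, acting by conjugation. Let $K=\prod_pK_p$ be the stabilizer of $\widehat\Z^3$, and let $\Gamma=G(\Q)\cap K=\mathrm{SO}_3(\Z)$. Then $K_2=G(\Q_2)$, and $K_p\cong\PGL_2(\Z_p)$ for odd $p$. The sum of three squares has class number one, so
\[
 G(\A)=G(\Q)G(\R)K .
\]

The group $K_p$ acts transitively on the primitive vectors of norm $n$ in $\Z_p^3$. For $p=2$ this is Witt's theorem. For odd $p$ such a vector is a matrix which is not scalar modulo $p$, so it is conjugate under $\GL_2(\Z_p)$ to a companion matrix. By Hensel's lemma at odd $p$, and by permuting coordinates at $p=2$, it follows that $K$ acts transitively on $\cV_d$.

Fix $x_0\in\cR$, and let $T\subset G$ be its stabilizer. This is the torus attached to $E=\Q(x_0)\cong\Q(\sqrt{-n})$. Write $n=n_0m^2$ with $n_0$ squarefree, and note that $m$ is odd. Let $\Delta$ and $\chi$ be the discriminant and the character of $E$, so that $|\Delta|\asymp n_0$. Give $[G]=G(\Q)\backslash G(\A)$ and $[T]=T(\Q)\backslash T(\A)$ their probability measures, and put
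\[
 \mathcal P(\Phi)=\int_{[T]}\Phi(t)\,dt .
\]

Let $\varphi$ be a function on $\cV_d$ with mean zero. Define $\Phi$ on $[G]$ by
\[
 \Phi(\gamma g_\infty k)=\frac1{|\Gamma|}\sum_{\delta\in\Gamma}\varphi(\delta kx_0)\qquad(\gamma\in G(\Q),\ g_\infty\in G(\R),\ k\in K).
\]
Then $\Phi$ has mean zero and
\begin{equation}\label{eq:norm}
 \|\Phi\|^2\le|\cV_d|^{-1}\sum_u|\varphi(u)|^2\ll d^{-2+\ep}\sum_u|\varphi(u)|^2 .
\end{equation}
It is right invariant under $G(\R)$ and under $U=(T(\A_f)\cap K)K(d)$, where $K(d)$ is the kernel of the action of $K$ on $(\Z/d\Z)^3$.

If $t=\gamma g_\infty k\in T(\A)$, then $kx_0=\gamma^{-1}x_0$ lies in $\cR$. By Witt's theorem and the local transitivity above, this sets up a bijection
\[
 T(\Q)\backslash T(\A_f)/(T(\A_f)\cap K)\longrightarrow\Gamma\backslash\cR ;
\]
compare \cite{EMV}. Since $T$ is commutative, all these double cosets have the same measure. For the same reason, the stabilizer in $\Gamma$ of every point of $\cR$ is conjugate to $T(\Q)\cap K$. Hence
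\begin{equation}\label{eq:period}
 \sum_{x\in\cR}\varphi(x)=|\cR|\,\mathcal P(\Phi).
\end{equation}

We expand $\Phi$ spectrally. The one-dimensional representations are $\xi\circ\nrd$ with $\xi^2=1$, and their periods vanish unless $\xi=1$ or $\xi=\chi$. We claim that $\Phi$ is orthogonal to $\chi\circ\nrd$.

If $n\equiv3\pmod8$, then $\cV_2$ is a single point, so $\Phi$ is $K_2$-invariant. But $\chi_2$ is nontrivial, and the reduced norm is onto $\Q_2^\times$. If $n\equiv1,2\pmod4$, then $\chi_2$ is ramified. Conjugation by a pure quaternion of odd norm acts trivially modulo $2$, so $\Phi$ is invariant under elements of $K_2$ of norms $3$ and $5$. These norms generate $\Z_2^\times$ modulo squares. This proves the claim in both cases.

By the Cauchy--Schwarz inequality we now have
\begin{equation}\label{eq:CS}
 |\mathcal P(\Phi)|^2\le\|\Phi\|^2\sum_\pi\sum_{\phi}|\mathcal P(\phi)|^2 .
\end{equation}
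Here $\pi$ runs over the infinite-dimensional automorphic representations of $G$ with $\pi_\infty$ trivial and $\pi^U\ne0$, and $\phi$ runs over an orthonormal basis of $\pi^U$ consisting of pure tensors.

The Jacquet--Langlands correspondence sends distinct $\pi$ to distinct newforms $h$ of weight two and trivial character. There are only boundedly many possibilities for $\pi_2$. At an odd prime $p\mid d$ the representation $\pi_p$ has depth zero, so its conductor divides $p^2$. Thus $h\in\cH(N_0d_1^2)$, where $d_1$ is the odd part of $d$ and $N_0$ is an absolute power of $2$. Every $\pi_p$ is tempered, by the Ramanujan bound for holomorphic forms.

Waldspurger's formula \cite{Wal}, in the normalization of \cite[Theorem 1.4]{YZZ}, states that
\begin{equation}\label{eq:walds}
 |\mathcal P(\phi)|^2=c_0\,\frac{L(\frac12,h)L(\frac12,h\times\chi)}{|\Delta|^{1/2}L(1,\chi)^2L(1,\Ad\,h)}\prod_p\alpha_p ,
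\end{equation}
where $c_0$ is an absolute constant and
\[
 \alpha_p=\frac{L_p(1,\chi)L_p(1,\Ad\,h)}{\zeta_p(2)L_p(\frac12,h)L_p(\frac12,h\times\chi)}\int_{T(\Q_p)}\langle\pi_p(t)\phi_p,\phi_p\rangle\,dt .
\]
The $\phi_p$ are unit vectors, and $dt$ gives volume $1$ to the image of $\mathcal O_{E,p}^\times$. We have $\alpha_p=1$ for $p\nmid 2dn$. The quotient of local $L$-factors is always bounded, and $\alpha_2\ll1$ because $T(\Q_2)$ is compact.

We bound the other integrals through the decay of matrix coefficients, as in Clozel and Ullmo \cite{CU}, while keeping track of the level.

\begin{lemma}\label{lem:local}
Let $p$ be odd and let $p^c\parallel m$. Then $\dim\pi_p^{U_p}\ll1$, and every unit vector $\phi_p\in\pi_p^{U_p}$ satisfies
\[
 \int_{T(\Q_p)}|\langle\pi_p(t)\phi_p,\phi_p\rangle|\,dt\ll(c+1)^2p^{-c}\,(p,d,n).
\]
\end{lemma}

\begin{proof}
If $p\nmid d$, the space $\pi_p^{U_p}$ is one-dimensional. If $p\mid d$, the vectors fixed by $K(d)_p$ form a representation of $\PGL_2(\F_p)$ of dimension at most $p+1$ with at most two irreducible constituents. Its character is $O(1)$ away from the identity. The image of $U_p$ is $\F_p[x_0]^\times/\F_p^\times$, which has order at least $p-1$. Hence it fixes a space of dimension $O(1)$.

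Represent $t\in T(\Q_p)$ by $\alpha+\alpha' x_0$ with $(\alpha,\alpha')\in\Z_p^2$ primitive. This is a primitive matrix, so
\[
 t\in K_p\,\mathrm{diag}(p^j,1)K_p,\qquad j=\mathrm{ord}_p(\alpha^2+n\alpha'^2).
\]
The order $\Z_p[x_0]$ has index $p^c$ in $\mathcal O_{E,p}$. Therefore
\[
 dt\asymp p^{-c}|\alpha^2+n\alpha'^2|_p^{-1}\,d\alpha\,d\alpha' .
\]
If $j\ge1$, then $\alpha'$ is a unit, and the congruence $u^2\equiv-n\pmod{p^j}$ has at most $2p^{\min(c,j/2)}$ solutions. So for every $j\ge0$ the set of $t$ with that value of $j$ has measure $O(\min(1,p^{j/2-c}))$.

Since $\pi_p$ is tempered, \cite[Theorem 2]{CHH} gives
\[
 |\langle\pi_p(t)\phi_p,\phi_p\rangle|\le\min\bigl(1,\ \nu(j+1)p^{-j/2}\bigr),
\]
where $\nu$ is the dimension of the span of $K_p\phi_p$. We have $\nu=1$ if $p\nmid d$, and $\nu\le p+1$ otherwise. Summing the second bound over $j$ gives $O(\nu(c+1)^2p^{-c})$. This proves the lemma unless $p\mid d$ and $p\nmid n$. In that case $c=0$. We then use the bound $1$ for $j\le2$ and the second bound for $j\ge3$, and the sum is $O(1)$.
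\end{proof}

Insert Lemma~\ref{lem:local} into \eqref{eq:walds} at the odd primes dividing $dn$. Use Siegel's bound for $L(1,\chi)$ and the bound $L(1,\Ad\,h)\gg d^{-\ep}$ of \cite{HL}. Since $|\Delta|^{1/2}m\asymp n^{1/2}$, we obtain
\[
 \sum_\phi|\mathcal P(\phi)|^2\ll(d,n)\,n^{-1/2}(dn)^\ep L(\tfrac12,h)L(\tfrac12,h\times\chi).
\]
Central values of these $L$-functions are nonnegative \cite{Guo}. So Proposition~\ref{prop:mixed} bounds the double sum in \eqref{eq:CS} by $O((d,n)d^2n^{-1/6}(dn)^\ep)$. Together with \eqref{eq:size}, \eqref{eq:norm} and \eqref{eq:period}, this gives
\[
 \Bigl|\sum_{x\in\cR}\varphi(x)\Bigr|^2\ll(d,n)\,n^{5/6}(dn)^\ep\sum_{u\in\cV_d}|\varphi(u)|^2 .
\]
Finally take $\varphi(u)=\#\{x\in\cR:x\equiv u\}-|\cR|/|\cV_d|$. Then $\sum_{x\in\cR}\varphi(x)=\sum_u\varphi(u)^2$, and Theorem~\ref{thm:variance} follows.

\section{The cubic moment in weight two}\label{sec:cubic}

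It remains to prove Proposition~\ref{prop:mixed}. We will deduce it from the following bound.

\begin{theorem}\label{thm:cubic}
Let $q>1$ be odd and squarefree, let $\chi_q$ be the real primitive character modulo $q$, and let $(N,q)=1$. Then
\[
 \sum_{h\in\cH(N)}L(\tfrac12,h\times\chi_q)^3\ll_\ep(qN)^{1+\ep}.
\]
\end{theorem}

For squarefree $N$ this is due to Petrow and Young \cite{PY}. The analogue for Maass forms of any level is \cite[Theorem 4.1]{AW}, and related bounds appear in \cite{GHLN}. We need weight two and square level together, so we give the derivation. It uses the test functions of \cite{AW} at the finite places, and only the choice at infinity is different.

We first recall Wu's formula \cite{Wu}; see also \cite[Section 4]{AW}. Let $S$ be the set of primes dividing $qN$. For $v\in S\cup\{\infty\}$ let $\Psi_v$ be a Schwartz function on $\mathrm M_2(\Q_v)$. For a generic unitary representation $\pi_v$ of $\PGL_2(\Q_v)$ and a character $\xi_v$ of $\Q_v^\times$ put
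\[
 A_v(\pi_v)=\sum_W\ell\bigl(\pi_v(\Psi_v\,|{\det}|)W\bigr)\overline{\ell(W)},\qquad
 B_v(\xi_v)=\int\Psi_v\begin{pmatrix}y_1&y_2\\y_3&y_4\end{pmatrix}\xi_v\Bigl(\frac{y_1y_4}{y_2y_3}\Bigr)\prod_{i=1}^4|y_i|^{1/2}d^\times y_i .
\]
Here $W$ runs over an orthonormal basis of the Kirillov model, and $\ell(W)=\int W(y)\,d^\times y$. The formula reads
\begin{multline}\label{eq:motohashi}
 c_S\sum_\pi\frac{L^S(\frac12,\pi)^3}{L^S(1,\Ad\,\pi)}\prod_vA_v(\pi_v)+\mathrm{Eis}+\mathrm{DS}\\
 =\sum_\xi\int_{\R}|L^S(\tfrac12+it,\xi)|^4\prod_vB_v(\xi_v|\cdot|^{it})\,\frac{dt}{2\pi}+\mathrm{DG}.
\end{multline}
The products are over $v\in S\cup\{\infty\}$, and $c_S\gg1$. The sums run over the cuspidal representations of $\PGL_2$ and over the Dirichlet characters that are unramified outside $S$. The other terms are as follows.
\begin{itemize}
\item $\mathrm{Eis}$ is the integral over the unitary Eisenstein spectrum of the same local weights, multiplied by a nonnegative quotient of $L$-values.
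\item $\mathrm{DS}$ is the residue at $s=\frac12$ of the Eisenstein integrand attached to $|\cdot|^s\boxplus|\cdot|^{-s}$.
\item $\mathrm{DG}$ is the difference of the residues at $s=\pm\frac12$ of $\zeta^S(\frac12+s)^2\zeta^S(\frac12-s)^2\prod_vB_v(|\cdot|^s)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We choose the $\Psi_v$ so that every $A_v$ is nonnegative, and we bound $A_v$ from below at $\pi=h\otimes\chi_q$ for $h\in\cH(N)$.

\emph{The infinite place.} Take $\Psi_\infty|{\det}|=\psi*\psi^*$ with $\psi\in C_c^\infty(\GL_2(\R))$. Then
\[
 A_\infty(\pi_\infty)=\sum_W|\ell(\pi_\infty(\psi)W)|^2\ge0 .
\]
The functional $\ell$ is continuous and nonzero on the smooth vectors of the discrete series of weight two. So $A_\infty$ is positive at that representation if $\psi$ is a sufficiently concentrated approximate identity. We fix such a $\psi$, independently of $q$ and $N$. The function $B_\infty$ is a fourfold Tate integral of a fixed Schwartz function. Hence it decays rapidly on the unitary axis, and $B_\infty(|\cdot|^s)$ has poles of order at most two at $s=\pm\frac12$.

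\emph{Primes $p^k\parallel N$.} Let $\Psi_p$ be the indicator function of the subgroup $K_0(p^k)\subset\GL_2(\Z_p)$ of matrices with lower left entry in $p^k\Z_p$. Then $\pi_p(\Psi_p)$ is a positive multiple of an orthogonal projection, so $A_p\ge0$. For $\pi=h\otimes\chi_q$ the new vector alone gives $A_p(\pi_p)\gg p^{-k}$. Direct integration shows that $B_p$ vanishes on ramified characters and that
\begin{equation}\label{eq:BN}
 B_p(|\cdot|^s)=p^{-k(1/2-s)}\zeta_p(\tfrac12-s)^2 .
\end{equation}

\emph{Primes $p\mid q$.} Put
\[
 \Psi_p(y)=\bigl(\mathbf 1_{K_0(p)}\cdot\chi_{q,p}\circ\det\bigr)(u^{-1}yu),\qquad u=\begin{pmatrix}1&p^{-1}\\0&1\end{pmatrix}.
\]
Again $\pi_p(\Psi_p)$ is a positive multiple of an orthogonal projection. It is zero unless the conductor of $\pi_p\otimes\chi_{q,p}$ divides $p$. This excludes $|\cdot|^s\boxplus|\cdot|^{-s}$, and since $q>1$ we get $\mathrm{DS}=0$.

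For $\pi=h\otimes\chi_q$, let $W_0$ be the spherical vector of $h$ at $p$. The image of the projection contains the function $W=\pi_p(u)(\chi_{q,p}W_0)$. For this function $\ell(W)$ is a Gauss sum of size $\asymp p^{-1/2}\|W\|$. Since $K_0(p)$ has volume $\asymp p^{-1}$, we obtain $A_p(\pi_p)\gg p^{-2}$.

For $B_p$ we quote \cite[Lemma 4.4]{AW}, which in this case is taken from \cite{BFW}. It states that:
\begin{itemize}
\item $B_p(\xi_p)=0$ unless the conductor of $\xi_p$ divides $p$;
\item $B_p(\xi_p)\ll p^{-2}$ for unitary $\xi_p$;
\item the $j$-th derivative of $B_p(|\cdot|^s)\zeta_p(\frac12+s)^{-2}\zeta_p(\frac12-s)^{-2}$ at $s=\pm\frac12$ is $O_j(p^{-1}\log^jp)$.
\end{itemize}

\emph{Conclusion.} By \cite{Guo} all terms on the left of \eqref{eq:motohashi} are nonnegative. Keep only those with $\pi=h\otimes\chi_q$. For these, the Ramanujan bound shows that the Euler factors at $S$ change the $L$-values by $(qN)^{o(1)}$, and that $L^S(1,\Ad\,\pi)\ll(qN)^\ep$. So the left side of \eqref{eq:motohashi} is
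\[
 \gg(qN)^{-\ep}q^{-2}N^{-1}\sum_{h\in\cH(N)}L(\tfrac12,h\times\chi_q)^3 .
\]

On the right side only characters of conductor dividing $q$ occur. The standard large sieve bound for the fourth moment of Dirichlet $L$-functions shows that the sum over $\xi$ is
\[
 \ll(qN)^\ep q^{-2}N^{-1/2}\cdot q .
\]

The poles that define $\mathrm{DG}$ have order at most four. By \eqref{eq:BN}, the primes dividing $N$ contribute the entire function
\[
 N^{s-1/2}\prod_{p\mid N}\zeta_p(\tfrac12+s)^{-2},
\]
whose derivatives of order at most three at $s=\pm\frac12$ are $O(N^\ep)$. With the derivative bound at $p\mid q$, this gives $\mathrm{DG}\ll(qN)^\ep q^{-1}$. Comparing the two sides proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
Factor $\chi=\chi'\chi_q$, where $q$ is the largest divisor of $\Delta$ coprime to $2d$. The conductor of $\chi'$ divides $8d$. At an odd prime, twisting by a quadratic character preserves the property that the conductor divides $p^2$. Hence $h\mapsto h\otimes\chi'$ maps $\cH(N_0d^2)$ injectively into $\cH(N)$, where $N=N_1d^2$ and $N_1$ is a power of $2$ that depends only on $N_0$. We may assume that $N_0\mid N_1$.

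We have $|\cH(N)|\ll N^{1+\ep}$. The approximate functional equation and the spectral large sieve \cite[Chapters 5 and 7]{IK} give the standard bound
\[
 \sum_{h\in\cH(N)}L(\tfrac12,h)^2\ll N^{1+\ep}.
\]
If $q=1$, the proposition follows from the Cauchy--Schwarz inequality. If $q>1$, H\"older's inequality and Theorem~\ref{thm:cubic} bound the sum in the proposition by
\[
 \Bigl(\sum_{h\in\cH(N)}L(\tfrac12,h)^2\Bigr)^{1/2}\Bigl(\sum_{h\in\cH(N)}L(\tfrac12,h\times\chi_q)^3\Bigr)^{1/3}|\cH(N)|^{1/6}\ll N^{1+\ep}q^{1/3+\ep}.
\]
Since $q\le|\Delta|$ and $N\ll d^2$, the proof is complete.
\end{proof}

\end{document}
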